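\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\def\C{{\mathbb C}}
\def\P{{\mathbb P}}
\def\A{{\mathbb A}}
\DeclareMathOperator{\Prep}{Prep}
\DeclareMathOperator{\ord}{ord}

\title[Special loci of polynomial skew products]{Special loci of quadratic polynomial skew products by a degree count}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Noytaptim and Zhong showed that a positive-dimensional family of quadratic regular polynomial skew products in which postcritically finite maps are Zariski dense lies in one of three explicit loci. This note does two things.
\begin{enumerate}
\item We prove their theorem in about a page, using only degrees of polynomials in one variable. The proof gives more: every postcritically finite quadratic skew product lies in one of the three loci.
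\item Independently, we shorten the proofs of their two theorems on marked points. In one we correct a normalization, and in the other we weaken the degree hypothesis.
\end{enumerate}
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Background and motivation}
Baker and DeMarco \cite{BD11, BD13} asked which families of one-dimensional dynamical systems contain a Zariski dense set of special members, such as postcritically finite (PCF) maps. For curves of maps, this dynamical Andr\'e--Oort problem was solved by Favre--Gauthier \cite{FG22} for polynomials and by Ji--Xie \cite{JX23} for rational maps. Curves in the square of the quadratic family had been treated earlier by Ghioca--Krieger--Nguyen--Ye \cite{GKNY17}. DeMarco and Mavraki \cite{DM24} have placed these results within a general conjecture on families of endomorphisms of $\P^N$.

Polynomial skew products \cite{Jo99} are a natural test case in dimension two, and Noytaptim and Zhong \cite{NZ26} took up the problem for them. In related directions, Zhang \cite{Zh26} characterizes the skew products whose multipliers lie in one number field, and Sun--Zhao \cite{SZ26} describe the PCF endomorphisms of $\P^2$ whose postcritical complement is not taut.

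\subsection{PCF quadratic polynomial skew products}
Up to affine conjugacy, a quadratic regular polynomial skew product is
\begin{equation}\label{eq:F}
F(x,y)=(x^2+d,\; y^2+ax^2+bx+c),\qquad (a,b,c,d)\in\A^4_\C .
\end{equation}
Its critical curves in $\P^2$ are $V(x)$, $V(y)$ and the invariant line at infinity. A curve is \emph{preperiodic} if it has finitely many distinct forward images. Thus $F$ is PCF exactly when $V(x)$ and $V(y)$ are preperiodic. Put
\[
\mathcal E=V(a,b)\,\cup\,V(b,c,d)\,\cup\,V(a,c,d)\subseteq\A^4 .
\]
Our main purpose is to give a simple proof of the following theorem.

\begin{thm}[{\cite[Theorem 1.2]{NZ26}}]\label{thm:main}
Let $W\subseteq\A^4$ be an irreducible closed subvariety of positive dimension in which the PCF parameters are Zariski dense. Then $W\subseteq\mathcal E$.
\end{thm}

The proof in \cite{NZ26} restricts $F$ to the fibers over the fixed points of $x^2+d$ and to the line at infinity. It then applies the dynamical Andr\'e--Oort theorem for products of the quadratic family and eliminates a long list of possible relations. It also uses the classification of invariant curves of split maps \cite{GNY19}.

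We avoid these tools by studying one map at a time. Write $f_k(z)=z^2+k$.

\begin{thm}\label{thm:pointwise}
If $V(y)$ is preperiodic under the map \eqref{eq:F}, then $(a,b,c,d)\in\mathcal E$. The PCF maps of the form \eqref{eq:F} are exactly
\begin{enumerate}
\item $(x^2+d,\,y^2+c)$ with $f_d$ and $f_c$ PCF;
\item $(x^2,\,y^2+ax^2)$ with $f_a$ PCF;
\item $(x^2,\,y^2+bx)$ with $f_b$ PCF.
\end{enumerate}
\end{thm}

Theorem \ref{thm:main} follows because $\mathcal E$ is closed. It leaves room for finitely many PCF parameters outside $\mathcal E$, and Theorem \ref{thm:pointwise} shows that there are none. To our knowledge this is new.

The idea is as follows. Along each image of $V(y)$ we have $y=kx+O(|x|^\rho)$ at infinity, with a least exponent $\rho\in[0,1)$. When $a\ne0$, an exponent greater than $1/2$ keeps increasing under iteration, which is impossible for a preperiodic curve. This forces all the images to be lines, and the first few lines determine the parameters. A semiconjugacy reduces the case $a=0$ to the case $a\neq0$.

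Expansions of $F^n(x,0)$ at infinity already appear in Step I of the proof of \cite[Proposition 2.5]{NZ26}, for the case where $ab\ne0$ and $0$ is $f_a$-periodic. Step II there uses the formula for the image of a line, which is a special case of our recursion \eqref{eq:rec}. Following a curve through its branches at infinity is a standard device; see \cite{FJ07, Xie17}. Our contribution is to observe that one monotone exponent settles every case.

\subsection{Marked points in one-parameter families}\label{sec:marked}
The paper \cite{NZ26} has two further principal results, which are independent of Theorem \ref{thm:main}. We treat them as well.

Let $K$ be a number field and $D\ge2$. Consider a family $F_t=(f_t(x),g_t(x,y))$ with coefficients in $K[t]$. Here $f_t$ is monic of degree $D$, and $g_t$ has total degree $D$ in $(x,y)$ and is monic of degree $D$ in $y$. For a marked point $P\in K[t]^2$, let $\Prep(P)$ be the set of $t\in\overline K$ at which $P(t)$ is $F_t$-preperiodic. Let $h_P(t)$ be the canonical height of $P(t)$ under $F_t$. Activity of $P$ and the constant $m_P>0$ are defined in Section \ref{sec:height}.

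\begin{thm}\label{thm:two}
Let $P,Q$ be active marked points with $\Prep(P)$ and $\Prep(Q)$ infinite. Then these statements are equivalent:
\begin{enumerate}
\item[(a)] $\Prep(P)\cap\Prep(Q)$ is infinite;
\item[(b)] $\Prep(P)=\Prep(Q)$;
\item[(c)] $h_P/m_P=h_Q/m_Q$.
\end{enumerate}
\end{thm}

\begin{rmk}
In \cite[Theorem 1.6]{NZ26}, condition (c) reads $h_P=h_Q$. The normalization cannot be omitted. For $F_t=(x^2,y^2+txy)$, $P=(t,0)$ and $Q=(t^2,0)$, condition (b) holds but $h_Q=2h_P\neq h_P$.
\end{rmk}

\begin{thm}\label{thm:orbit}
Let $P=(p,q)\in K[t]^2$ satisfy
\[
\deg p>\deg_t f_t,\qquad \deg q>\deg p+\deg_t g_t .
\]
If $\Prep(P)$ is infinite, then the $F_t$-orbit of $P$ is contained in a proper subvariety of $\P^2_{K(t)}$.
\end{thm}

This contains \cite[Theorem 1.7]{NZ26}, whose second hypothesis implies $\deg q\ge2(\deg p+\deg_tg_t)$. Like \cite{NZ26}, we follow the strategy of \cite{BD13}: equidistribution, then a comparison of B\"ottcher coordinates. We replace the estimates on B\"ottcher coefficients by the linear algebra of Runge's method \cite{Ru87}.

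\subsection{Outline of the paper}
Section \ref{sec:PCF} proves Theorems \ref{thm:main} and \ref{thm:pointwise}. It quotes no outside result and does not depend on the later sections. Section \ref{sec:height} deduces Theorem \ref{thm:two} from arithmetic equidistribution, and Section \ref{sec:orbit} proves Theorem \ref{thm:orbit}.

\section{Special subvarieties: postcritically finite maps}\label{sec:PCF}

Let $F$ be as in \eqref{eq:F} and put $L=V(y)$. The curve $F^n(L)$ is parametrized by $(x_n,y_n)=F^n(t,0)\in\C[t]^2$, where $\deg x_n=2^n$ and $\deg y_n\le2^n$. In this section every constant, including $0$, has degree $0$. Division with remainder gives
\[
y_n=k_nx_n+r_n,\qquad k_n\in\C,\quad \deg r_n<2^n .
\]
We have $k_0=r_0=0$. Substituting in \eqref{eq:F} and using $x_n^2=x_{n+1}-d$, we get
\begin{equation}\label{eq:rec}
k_{n+1}=k_n^2+a,\qquad r_{n+1}=(2k_nr_n+b)\,x_n+r_n^2+c-dk_{n+1}.
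\end{equation}
In particular $k_1=a$ and $r_1=bt+c-ad$.

\subsection{The case $a\neq0$}

\begin{lem}\label{lem:key}
If $a\ne0$ and $L$ is preperiodic, then $k_nr_n$ is constant for every $n$.
\end{lem}

\begin{proof}
Put $\rho_n=2^{-n}\deg r_n\in[0,1)$. As $(x,y)\to\infty$ along $F^n(L)$,
\[
\frac yx\longrightarrow k_n,\qquad \frac{\log^+|y-k_nx|}{\log|x|}\longrightarrow\rho_n .
\]
So $\rho_n$ depends only on the curve $F^n(L)$, and hence takes finitely many values. Comparing degrees in \eqref{eq:rec} gives two rules.
\begin{enumerate}
\item[(i)] If $k_n\ne0$ and $\rho_n>0$, then $2k_nr_nx_n$ is the dominant term, so $\rho_{n+1}=(1+\rho_n)/2>\rho_n$.
\item[(ii)] If $k_n=0$ and $\rho_n>1/2$, then $r_n^2$ is the dominant term, so $\rho_{n+1}=\rho_n$.
\end{enumerate}
Suppose that $k_mr_m$ is nonconstant. Then $\rho_{m+1}>1/2$ by (i). From that index on, the sequence $(\rho_n)$ is nondecreasing, and it increases strictly whenever $k_n\neq0$. This happens infinitely often, because $k_n=0$ implies $k_{n+1}=a\ne0$. So $(\rho_n)$ takes infinitely many values, a contradiction.
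\end{proof}

\begin{prop}\label{prop:a}
If $a\ne0$ and $L$ is preperiodic, then $b=c=d=0$.
\end{prop}

\begin{proof}
By Lemma \ref{lem:key}, $k_1r_1=a(bt+c-ad)$ is constant, so $b=0$.

Every $r_n$ is constant. Otherwise the lemma gives $k_n=0$, and then $k_{n+1}r_{n+1}=a(r_n^2+c-ad)$ is nonconstant, contrary to the lemma. The coefficient of $x_n$ in \eqref{eq:rec} must therefore vanish, so for all $n$
\[
k_nr_n=0,\qquad r_{n+1}=r_n^2+c-dk_{n+1}.
\]
Since $k_1\ne0$, we get $r_1=c-ad=0$, and then $r_2=c-d(a^2+a)=-a^2d$. If $d\ne0$, then $r_2\ne0$ and so $k_2=0$. This gives $k_3=a\ne0$ and $r_3=r_2^2\ne0$, contradicting $k_3r_3=0$. Hence $d=0$ and $c=ad=0$.
\end{proof}

\subsection{Proof of Theorems \ref{thm:main} and \ref{thm:pointwise}}

\begin{proof}
Suppose that $L$ is preperiodic. If $a\neq0$, Proposition \ref{prop:a} shows that the parameter lies in $\mathcal E$. If $a=b=0$, it lies in $\mathcal E$ by definition. So let $a=0$ and $b\ne0$, and put
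\[
\pi(x,y)=(x^2+d,\;y),\qquad \widetilde F(x,y)=(x^2+d,\;y^2+bx^2+bd+c).
\]
Then $\pi\circ\widetilde F=F\circ\pi$ and $\pi(L)=L$. Hence each $\widetilde F^n(L)$ is an irreducible component of the algebraic curve $\pi^{-1}\bigl(\bigcup_{j\ge0}F^j(L)\bigr)$, and $L$ is preperiodic under $\widetilde F$. Proposition \ref{prop:a}, applied to $\widetilde F$, gives $d=bd+c=0$. Thus $a=c=d=0$, and the parameter lies in $\mathcal E$.

In particular, the closed set $\mathcal E$ contains every PCF parameter. It therefore contains every $W$ in which PCF parameters are Zariski dense. This proves Theorem \ref{thm:main}.

Finally, $F^n(V(x))=V(x-f_d^n(0))$. On $V(a,b)$, $V(b,c,d)$ and $V(a,c,d)$ respectively, the curve $F^n(L)$ is
\[
V\bigl(y-f_c^n(0)\bigr),\qquad V\bigl(y-f_a^n(0)\,x\bigr),\qquad V\bigl(y^2-f_b^n(0)^2\,x\bigr).
\]
The list in Theorem \ref{thm:pointwise} follows.
\end{proof}

\section{Heights and common preperiodic parameters}\label{sec:height}

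\subsection{Green functions and equidistribution}
We use the notation of \S\ref{sec:marked}. For each place $v$ of $K$, the function
\[
G_{P,v}(t)=\lim_{n\to\infty}D^{-n}\log^+\|F_t^n(P(t))\|_v
\]
is continuous and subharmonic on the Berkovich affine line over $\C_v$. It is $O(1+\log^+|t|_v)$, because
\[
\log^+\|F_t(z)\|_v\le D\log^+\|z\|_v+O(1+\log^+|t|_v).
\]
The height $h_P$ is the usual weighted sum of the $G_{P,v}$ over places and Galois conjugates. It vanishes exactly on $\Prep(P)$ \cite{CS93}.

Call $P$ \emph{active} if $G_{P,v}$ is nonconstant for some archimedean $v$. When $\Prep(P)\neq\varnothing$, this follows from the non-normality assumed in \cite[Assumption 3.1]{NZ26}. Indeed, a constant $G_{P,v}$ would then be zero, and the orbit of $P$ would be locally uniformly bounded.

A nonconstant nonnegative function on $\C$ is not harmonic. So for active $P$ the total mass $m_P$ of $dd^cG_{P,v}$ is positive. This mass is the degree of the adelic line bundle defining $h_P$, and it does not depend on $v$. We use the following case of the equidistribution theorem of Yuan and Zhang, as \cite{NZ26} does.

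\begin{thm}[{\cite[Theorems 5.4.3 and 6.1.1]{YZ26}}]\label{thm:YZ}
Let $P$ be active and let $(t_n)$ be a sequence of distinct elements of $\Prep(P)$. At every place $v$, the Galois orbits of the $t_n$ equidistribute to the measure $m_P^{-1}dd^cG_{P,v}$.
\end{thm}

\subsection{Proof of Theorem \ref{thm:two}}

\begin{prop}\label{prop:green}
Let $P,Q$ be active marked points, possibly for different families. If $\Prep(P)\cap\Prep(Q)$ is infinite, then $G_{P,v}/m_P=G_{Q,v}/m_Q$ for every $v$.
\end{prop}

\begin{proof}
By Theorem \ref{thm:YZ}, the difference of the two functions is harmonic on the affine line. It is therefore constant. At an archimedean place this is Liouville's theorem for logarithmic growth. At the other places it holds because harmonic functions on Berkovich discs are constant \cite[Chapter 7]{BR10}. The difference vanishes at any common preperiodic parameter, so it is zero.
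\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:two}]
Summing Proposition \ref{prop:green} over all places shows that (a) implies (c). Comparing zero sets shows that (c) implies (b). Since $\Prep(P)$ is infinite, (b) implies (a).
\end{proof}

\section{The orbit of a marked point}\label{sec:orbit}

\subsection{A lemma of Runge type}
For a rational function of $\tau$, let $\ord$ denote its order at $\tau=0$ and $\deg$ its number of poles on $\P^1$, counted with multiplicity.

\begin{lem}\label{lem:runge}
Let $\xi_n,w_n\in K(\tau)$ be nonzero and vanish at $\tau=0$. Assume that $\ord\xi_n\to\infty$ and that $\deg\xi_n,\deg w_n\le C\ord\xi_n$ for a fixed integer $C$. Assume also that $w_n^r=\xi_nE(\xi_n,w_n)$ for a fixed $r\ge1$ and a fixed $E\in K[\tau][[\xi,w]]$. Then some nonzero $S\in K[\tau][\xi,w]$ vanishes at $(\xi_n,w_n)$ for all large $n$.
\end{lem}

\begin{proof}
Let $H=w^r-\xi E$. Since $(H,\xi)=(w^r,\xi)$, the $K[\tau]$-module $K[\tau][[\xi,w]]/(H,\xi^M)$ is generated by $rM$ elements. Take $M=3CN$, with $N$ so large that $(N+1)^2>rM$. The monomials $\xi^iw^j$ with $0\le i,j\le N$ are then linearly dependent in this module. So some nonzero $K[\tau]$-combination $S$ of them lies in $(H,\xi^M)$.

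The rational function $S(\xi_n,w_n)$ has order at least $3CN\ord\xi_n$ and degree at most $2CN\ord\xi_n+\deg_\tau S$. It is therefore zero for large $n$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:orbit}}

\begin{proof}
Put $\alpha=\deg p$, $\beta=\deg q$, $e=\deg_tf_t$, $e'=\deg_tg_t$ and $(p_n,q_n)=F_t^n(P)$.

\smallskip
\textbf{Step I: B\"ottcher series.}
Use the coordinates $\tau=1/t$, $u=t^e/x$ and $w=t^{e'}x/y$. Then
\[
\phi:=f_t(x)/x^D\in1+uK[\tau,u],\qquad \psi:=g_t(x,y)/y^D\in1+wK[\tau,u,w],
\]
and $F=F_t$ becomes
\begin{equation}\label{eq:uw}
(u,w)\longmapsto\bigl(\tau^{e(D-1)}u^D/\phi,\ \ \tau^{e'(D-1)}w^D\phi/\psi\bigr).
\end{equation}
Hence the products
\[
\Phi=\prod_{j\ge0}(\phi\circ F^j)^{1/D^{j+1}},\qquad \Psi=\prod_{j\ge0}(\psi\circ F^j)^{1/D^{j+1}}
\]
converge to units of $K[\tau][[u,w]]$. They satisfy $\Phi^D=\phi\cdot(\Phi\circ F)$ and $\Psi^D=\psi\cdot(\Psi\circ F)$.

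Let $(u_n,w_n)$ be the coordinates of $(p_n,q_n)$. The degree hypotheses say that $u_0$ and $w_0$ vanish at $\tau=0$. By \eqref{eq:uw}, so do all $u_n$ and $w_n$. It follows that $\deg p_n=\alpha D^n$ and $\deg q_n=\beta D^n$. The Laurent series $A=p\,\Phi(u_0,w_0)$ and $B=q\,\Psi(u_0,w_0)$ in $K((\tau))$ satisfy
\begin{equation}\label{eq:AB}
A^{D^n}=p_n\,\Phi(u_n,w_n),\qquad B^{D^n}=q_n\,\Psi(u_n,w_n).
\end{equation}

\smallskip
\textbf{Step II: a relation between $A$ and $B$.}
Let $Q=(p,0)$, regarded as a marked point for the family $(f_t(x),y^D)$. Then $\Prep(P)\subseteq\Prep(Q)$.

Fix a place $v$ and let $|t|_v$ be large. By \eqref{eq:uw}, we have $\|(u_n,w_n)\|_v\le\|(u_0,w_0)\|_v$ for all $n$, and the right side tends to $0$ as $|t|_v\to\infty$. In particular $|q_n|_v\ge|p_n|_v\ge1$. Telescoping gives
\begin{align*}
G_{Q,v}&=\log|p|_v+\sum_{n\ge0}D^{-n-1}\log|\phi(u_n)|_v=\log|p|_v+o(1),\\
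G_{P,v}&=\log|q|_v+\sum_{n\ge0}D^{-n-1}\log|\psi(u_n,w_n)|_v=\log|q|_v+o(1).
\end{align*}
So $P$ and $Q$ are active. By Proposition \ref{prop:green} the two functions are proportional, and their growth shows that $\alpha G_{P,v}=\beta G_{Q,v}$. Hence the value $\zeta\in K^*$ of $q^\alpha/p^\beta$ at $\tau=0$ has absolute value $1$ at every place. By Kronecker's theorem, $\zeta$ is a root of unity.

At an archimedean place, the products defining $A/p$ and $B/q$ converge uniformly near $\tau=0$. There $G_{Q,v}=\log|A|$ and $G_{P,v}=\log|B|$. Thus $B^\alpha/A^\beta$ is holomorphic of constant modulus, so it equals $\zeta$. Consequently $B^r=A^s$ for some integers $0<r<s$.

\smallskip
\textbf{Step III: algebraicity.}
Raise this relation to the power $D^n$ and use \eqref{eq:AB}. At each point $(u_n,w_n)$ we obtain
\[
w^r=t^{e'r}(\tau^eu)^{s-r}\,\Psi^r\Phi^{-s}.
\]
Set $\xi=t^{e'r}u$, so that $u=\tau^{e'r}\xi$. The right side becomes $\xi E$, where
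\[
E=\tau^{e(s-r)}u^{s-r-1}\Psi^r\Phi^{-s}\in K[\tau][[\xi,w]].
\]
The function $\xi_n=t^{e+e'r}/p_n$ has order $\alpha D^n-e-e'r$, and both $\xi_n$ and $w_n$ have degree $O(D^n)$. So Lemma \ref{lem:runge} applies after discarding finitely many $n$. Since $(x,y)\mapsto(\xi,w)$ is birational over $K(t)$, all but finitely many points of the orbit lie on one curve defined over $K(t)$. The theorem follows.
\end{proof}

\end{document}
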